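# EXPONENTIAL DELAY IN EARLIEST-DEADLINE-FIRST NETWORKS WITH POISSON INPUT

Claude

*Autonomous unpublished manuscript*

This paper shows that the earliest-deadline-first (EDF) discipline can produce delays exponential in the size of a queueing network, even with one Poisson arrival stream, one fixed route and any traffic intensity $\rho<1$. We construct a line with $k+1$ stations and $k(k+3)$ steps whose long-run mean sojourn time is at least $(1-\rho)^{-k}$ for large $k$. Under processor sharing it is about $(k+1)/(1-\rho)$. As $k$ grows, the fraction of customers who meet any subexponential deadline tends to zero. That line has constant service times, some of them very short. We also show that, with exponential service times, $m$ stations can produce delays of order $(1-\rho)^{-m}$. Finally, even when all service times have the same exponential law, EDF can be exponentially worse than first-in-first-out in the heavy traffic limit.

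## 1. Introduction.

1.1. *Background.* A real-time queueing system is judged by the fraction of its customers who finish before their deadlines. At a single station, EDF is the natural discipline, and its behavior is well understood. In a network, every station can apply EDF to the end-to-end deadlines. The designer then needs to know how long the deadlines must be for most customers to meet them.

Suppose that a customer brings one unit of work to each of $m$ stations, and that customers arrive in a Poisson stream of rate $\rho<1$. Under processor sharing the mean sojourn time is $m/(1-\rho)$, whatever the route. One might expect a discipline that favors the most urgent customer to do about as well, or at least to obey a bound polynomial in the size of the network and in $1/(1-\rho)$. We show that EDF obeys no such bound.

1.2. *Previous analytic results.* Doytchinov, Lehoczky and Shreve [9] proved that in heavy traffic the lead-time profile of a single EDF queue is a function of its workload. Kruk, Lehoczky and Shreve [14] found the accuracy of this state space collapse. Kruk, Lehoczky, Shreve and Yeung [15] extended the collapse to networks with acyclic routes, assuming that the scaled workloads converge. Throughout this theory, delays have order $1/(1-\rho)$. Kruk [12] showed that the network limit need not be Brownian.

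EDF networks are stable at traffic intensities below one; see Lu and Kumar [16], Bramson [4] and Kruk [13]. With one route and a common initial lead time, EDF is the last-buffer-first-served rule. Dai and Weiss [8] proved stability for that rule, and Bramson and Dai [5] proved a heavy traffic limit theorem. These results do not say how the delay depends on the network. Humes, Ou and Kumar [10] gave linear programs that bound the order of the pole of the mean delay at $\rho=1$ in a given Markovian network.

Dependence on the network has been studied for adversarial packet traffic. For the oldest-first rule, Andrews et al. [2] proved an upper bound exponential in the route length. Adler and Rosén [1] proved a linear bound on directed acyclic graphs. Andrews and Zhang [3] obtained lower bounds superpolynomial in the route length, using an adversary who starts and stops sessions. To our knowledge, no superpolynomial lower bound was known for EDF with fixed routing and independent, identically distributed primitives.

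1.3. *The size of the delay.* Our first construction rests on one observation. Suppose a customer makes a very short visit to each station on the route that lies ahead of an older customer. Under EDF it cannot finish these visits until the older customer has left. The visits therefore act as a gate, which admits a new batch only when the preceding batch has cleared.

We nest such gates. Each outer batch restarts the inner system from the empty state, where its batches are small and it wastes much of its capacity. The waste falls below $1-\rho$ only when the outer batches are exponentially large. Copying the whole inner route at each level would double the route length. With constant service times we avoid this: the batch sizes turn out to be binomial coefficients, and the batches align so exactly that one pass through the stations suffices.

The example with equal service times works differently. There, state space collapse confines the workload vector to an exponentially thin cone. The noise fits inside the cone only far from the origin.

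Negligible service times that block a large flow are familiar from the instability example in [16]. Simatos, Bouman and Borst [17] found that waiting for a batch to clear gives delays of order $(1-\rho)^{-2}$ in a random-access network; the first level of our exponential-service construction uses the same square-root effect. Our use of a test function in the stationary equation follows [6].

Section 2 defines the networks and Section 3 states the results. Sections 4–6 prepare the proofs, which are completed in Section 7. Section 8 gives numerical values.

## 2. The model, assumptions and notation.

2.1. *The basic model.* Each station has one server and an unlimited buffer. A *step* is a pair $(j,s)$, meaning a visit to station $j$ with mean service time $s>0$. A *route* is a finite sequence of steps, and a *line* is a network in which all customers follow the same route. Stations may be visited more than once.

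Customers arrive to an initially empty line in a Poisson stream of rate $\rho\in(0,1)$. The service time of a customer at step $(j,s)$ is $s\xi$. In the case of *constant service*, $\xi=1$. In the case of *exponential service*, the variables $\xi$, one for each customer and step, are independent unit exponentials, independent of the arrivals.

Every customer has the same initial lead time $D$, and late customers are served to completion. Each station uses EDF with preempt-resume. Thus it always serves the oldest customer present, that is, the one who entered the network first. We use two consequences repeatedly:

- Customers complete each step in the order of their arrival to the network.
- The progress of a customer is unaffected by younger customers.

2.2. *Performance measures.* Let $S_n$ be the sojourn time of the $n$th customer. Define

$$
p(D)\triangleq\lim_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb I_{\{S_i\le D\}},
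\qquad
\overline S\triangleq\liminf_{n\to\infty}\frac1n\sum_{i=1}^nS_i .
$$

Lemma 4.1 shows that $p(D)$, the fraction of customers who meet their deadlines, exists and is almost surely constant. The dynamics do not depend on $D$, so for every $D$,

$$
\overline S\ge D\,(1-p(D)).\tag{2.1}
$$

2.3. *Three families of lines.* A step is *long* if its mean is $1$. Fix a parameter $a\in(0,1)$. For a route $K$, let $\widetilde K$ be the route that visits the same stations in the same order, with every step of mean $a$. Juxtaposition denotes concatenation. When $a$ varies, the arrival times and the variables $\xi$ are held fixed.

*The line $\mathcal A_k$, $k\ge1$,* has stations $0,\dots,k$ and constant service. Put $a_j\triangleq a^{k+1-j}$ for $0\le j\le k$, and

$$
\Gamma_j\triangleq(j,a_j)(j-1,a_j)\cdots(0,a_j),
$$

$$
K_1\triangleq(1,1)(0,1),\qquad K_{j+1}\triangleq(j+1,1)\,\Gamma_jK_j,\quad 1\le j<k.
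$$

The route of $\mathcal A_k$ is $\widetilde K_kK_k$. It has $k(k+3)$ steps.

*The line $\mathcal B_k$, $k\ge1$,* has stations $0,\dots,k$ and exponential service. Put

$$
L_1\triangleq(1,1)(0,1),\qquad L_{j+1}\triangleq(j+1,1)\,\widetilde L_jL_j .
$$

The route of $\mathcal B_k$ is $\widetilde L_kL_k$. It has fewer than $3\cdot2^k$ steps.

In both lines each station has exactly one long step. As $a\downarrow0$, the mean work that a customer brings to each station tends to $1$, and each traffic intensity tends to $\rho$.

*The line $\mathcal C_m$, $m\ge2$,* has stations $1,\dots,m$ and exponential service with mean $1/3$ at every step. Its route begins at station $1$. For $i=2,\dots,m-1$ in turn, it continues through stations $i,\ i-1,\ i-1$. It ends with $m,\ m,\ m,\ m-1,\ m-1$. Each station is visited three times and has traffic intensity $\rho$.

## 3. Main results.

THEOREM 3.1. *For every $k\ge1$, $\rho\in(0,1)$ and integer $r\ge0$, the line $\mathcal A_k$ satisfies*

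$$
\limsup_{a\downarrow0}\ p\left(\binom{r+k}{k}\right)\le\frac{(r+1)(1-\rho)}{k\rho}.\tag{3.1}
$$

COROLLARY 3.2. *Fix $\rho\in(0,1)$. The lines $\mathcal A_k$ have the following properties.*

(i) *As $k\to\infty$,*

$$
\liminf_{a\downarrow0}\overline S\ge e^{\gamma(\rho)k-O(\log k)},
\qquad
\gamma(\rho)\triangleq\log\frac1{1-\rho}+\frac{\rho}{1-\rho}\log\frac1\rho .
$$

(ii) *If $D_k=e^{o(k)}$, then $\lim_{k\to\infty}\limsup_{a\downarrow0}p(D_k)=0$.*

(iii) *If $k\ge2$ and $k\rho\ge2(1-\rho)$, then*

$$
\limsup_{a\downarrow0}\ p\left(\Big(\frac{\rho}{2(1-\rho)}\Big)^k\right)\le\frac12 .
$$

These delays are caused by the discipline. Under processor sharing, the same line has mean sojourn time $\sum_j s_j/(1-\rho s_j)$, where $s_j$ is the work per customer at station $j$; see [11], Chapter 3. This tends to $(k+1)/(1-\rho)$ as $a\downarrow0$.

The next theorem shows that arbitrarily high powers of $1/(1-\rho)$ also occur in Markovian networks.

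THEOREM 3.3. *For every $k\ge1$ there is a constant $C_k$ such that, for all $\rho\in(0,1)$ and $D>0$, the line $\mathcal B_k$ satisfies*

$$
\limsup_{a\downarrow0}p(D)\le C_k\frac{1-\rho}{\rho}D^{1/(k+1)} .
$$

Thus, with $m=k+1$ stations and $\rho$ near one, a deadline of order at least $(1-\rho)^{-m}$ is needed for a fixed fraction of the customers to be on time.

The last theorem has no small parameter in the service times. It concerns the classical heavy traffic regime of a fixed network.

THEOREM 3.4. *For every $m\ge2$, the line $\mathcal C_m$ satisfies*

$$
\liminf_{\rho\uparrow1}\,(1-\rho)\overline S\ge2^{m-7}.
$$

If the stations of $\mathcal C_m$ use first-in-first-out instead, the network has product form and $(1-\rho)\overline S=m$ for every $\rho$; see [11], Chapter 3.

## 4. Customers behind a batch.

In this section we reduce the fraction of customers who meet their deadlines to the time needed to clear a single batch.

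For any line, let $B$ be the number of customers who arrive before the network first returns to the empty state. Let $G$ be the number of these whose sojourn time is at most $D$.

LEMMA 4.1. *For every integer $g\ge0$, we have $\mathbb P\{G>g\}\le(1-e^{-\rho D})^g$. Moreover, $p(D)=\mathbb EG/\mathbb EB$ almost surely, where the ratio is zero if $\mathbb EB=\infty$.*

PROOF. The variables $S_1,\dots,S_n$ are determined by the arrival and service times of the first $n$ customers. The interarrival time following customer $n$ is independent of these. If $S_n\le D$ and that interarrival time exceeds $D$, the network empties when customer $n$ leaves. Hence each customer who is on time ends the busy period with conditional probability at least $e^{-\rho D}$. This gives the tail bound.

If $B<\infty$ almost surely, the second assertion is the renewal-reward theorem. Otherwise, almost surely some busy period never ends. It contains only finitely many customers who are on time, so $p(D)=0$. $\square$

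Call a route $K$, possibly depending on $a$, a *block* if it has the following two properties.

1. It has at least two steps, its first and last steps are long, and it visits its first station only once.
2. For every $n$, if $n$ customers are placed at the start of $K$ at time $0$ in an otherwise empty network, their departure times converge almost surely as $a\downarrow0$.

The limit $T(n)$ of the last departure time is the *clearing time*. The *lag* of the block is

$$
\ell(n)\triangleq\mathbb ET(n)-n .
$$

Given arrival times $x_1<x_2<\cdots$, the *batch system* of $K$ operates as follows. A customer who finds the system empty is admitted at once, as a batch of one. An admitted batch passes through $K$ alone, with the limiting departure times of property 2. When it clears, all customers who have arrived in the meantime are admitted as the next batch.

LEMMA 4.2. *Let $K$ be a block. Suppose customers arrive to the route $\widetilde KK$ at times that do not depend on $a$, and that no arrival coincides with the clearing of a batch in the batch system. Then, as $a\downarrow0$, the departure time of each customer converges to its departure time in the batch system.*

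PROOF. Let $j$ be the first station of $K$. We prove the following by induction over the batches. If the batch system admits a batch at time $u$, there are times $u_a\to u$ such that, for small $a$, all earlier customers have left by $u_a$, and the batch moves through $K$ exactly as if it had been placed at the start of $K$ at time $u_a$.

This is clear for a single customer who finds the network empty, since it crosses $\widetilde K$ in time $o(1)$. Suppose it holds for a batch whose last member is $n$. Let $X_a\to X$ be the departure time of $n$. If $x_{n+1}>X$, then customer $n+1$ finds the network empty for small $a$. So assume $u<x_{n+1}<X$.

Station $j$ serves the batch without interruption from time $u_a$ until $n$ completes the first step of $K$. Customer $n+1$ therefore completes the first step of $\widetilde K$ after that. Suppose $n+1$ completes step $l$ of $\widetilde K$ after $n$ completes step $l$ of $K$. Then it reaches the next station after $n$ does, and cannot be served there while $n$ is present. So the same order holds at step $l+1$. By induction, $n+1$ does not finish $\widetilde K$ before $X_a$. From $X_a$ on it is the oldest customer, so it starts $K$ at a time $u_a'=X_a+o(1)$, with $u'_a\ge X_a$.

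Because the last step of $K$ is long, station $j$ finishes with the old batch at a time whose limit is less than $X$. Hence, for small $a$, every customer who arrives before $X$ completes the first step of $\widetilde K$ before $X_a$. The other steps of $\widetilde K$ are at stations other than $j$. Those stations have no work from the old batch after $X_a$, and no work from $K$ until the first long step of $n+1$ ends.

All members of the new batch therefore finish $\widetilde K$ by $u_a'+o(1)$. They are queued at station $j$ before it can serve them, and their short steps delay nothing in $K$. This completes the induction. $\square$

PROPOSITION 4.3. *Let $K$ be a block, and let $D,\eta>0$ satisfy*

$$
\ell(n)\ge\eta\min\{n,D\},\qquad n\ge1.\tag{4.1}
$$

*Then the line with route $\widetilde KK$ satisfies*

$$
\limsup_{a\downarrow0}p(D)\le\frac{1-\rho}{\rho\eta}.
$$

PROOF. Write $B_a,G_a$ for the variables of Lemma 4.1 in the line, and $B_0,G_0$ for the corresponding variables in the batch system. Almost surely, no Poisson arrival coincides with a departure from the batch system. Lemma 4.2 thus gives $B_a\to B_0$, and $\limsup G_a\le G_0$ on $\{B_0<\infty\}$.

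Fatou's lemma yields $\liminf\mathbb EB_a\ge\mathbb EB_0$. By Lemma 4.1, the $G_a$ are uniformly integrable. If $\mathbb EB_0=\infty$, it follows that $p(D)\to0$. Otherwise,

$$
\limsup_{a\downarrow0}p(D)\le\frac{\mathbb EG_0}{\mathbb EB_0}.\tag{4.2}
$$

Assume $\mathbb EB_0<\infty$. Let $Z_0=1,Z_1,\dots$ be the batch sizes in the first busy period, continued by zeros, and set $\ell(0)=0$. The next batch consists of the arrivals during the clearing time, so

$$
\mathbb E[Z_{i+1}\mid Z_i]=\rho\,(Z_i+\ell(Z_i)).
$$

Summing over $i$ gives $\mathbb EB_0-1=\rho\,\mathbb EB_0+\rho\,\mathbb E\sum_i\ell(Z_i)$. In particular,

$$
\mathbb E\sum_i\ell(Z_i)\le\frac{1-\rho}{\rho}\,\mathbb EB_0.\tag{4.3}
$$

A customer who is on time must complete the first step of $K$ within time $D$ of its admission. With either constant or exponential service, the mean number of such completions in a batch of size $n$ is at most $\min\{n,D\}$. By (4.1),

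$$
\mathbb EG_0\le\mathbb E\sum_i\min\{Z_i,D\}\le\frac1\eta\,\mathbb E\sum_i\ell(Z_i).
$$

Combine this with (4.2) and (4.3). $\square$

## 5. Clearing times.

5.1. *Constant service.* Put

$$
z_j(r)\triangleq\binom{r+j}{j},\qquad j,r\ge0,
$$

and $z_j(-1)\triangleq0$ for $j\ge1$. For $j\ge1$ we have

$$
z_j(r)-z_j(r-1)=z_{j-1}(r).\tag{5.1}
$$

Define $T_0(1)\triangleq1$ and, for $j\ge1$,

$$
T_j(n)\triangleq z_j(r)+T_{j-1}\big(n-z_j(r-1)\big),\qquad z_j(r-1)<n\le z_j(r).\tag{5.2}
$$

Then $T_1(n)=n+1$. Induction on $j$, using (5.1), gives

$$
T_j(z_j(r))=z_j(r+1).\tag{5.3}
$$

In the next lemma, $O(\cdot)$ refers to the limit $a\downarrow0$ with $k$ and the number of customers fixed. Recall that $a_{j-1}/a_j=a$.

LEMMA 5.1. *Let $1\le j\le k$, and place $n$ customers at the start of $K_j$ at time $0$ in an empty network.*

(a) *The last of them leaves at time $T_j(n)+O(a_{j-1})$.*

(b) *Suppose $n=z_j(r)$ for some $r\ge0$. Then, for small $a$, there are intervals $[b_i,e_i]$, $0\le i\le j$, such that station $i$ serves these customers throughout $[b_i,e_i]$. Here $[b_j,e_j]=[0,n]$, the time $e_0$ is the last departure time, and*

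$$
b_{i-1}\le e_i+O(a_{j-1}),\qquad1\le i\le j .
$$

(c) *In the situation of (b), for small $a$, a younger customer who starts $\Gamma_j$ during $(0,n)$ cannot finish $\Gamma_j$ before $e_0$.*

PROOF. We first show that (b) implies (c). The younger customer cannot leave station $j$ before $e_j$. Suppose it leaves station $i$ no earlier than $e_i$. It then receives at most $O(a_{j-1})$ units of service at station $i-1$ before $b_{i-1}$, and none during $[b_{i-1},e_{i-1}]$. It needs $a_j$ units, so for small $a$ it cannot leave station $i-1$ before $e_{i-1}$. Taking $i=j,\dots,1$ proves (c).

We prove (a) and (b) by induction on $j$. For $j=1$ they hold with $[b_0,e_0]=[n,n+1]$. Assume them for some $j<k$, and consider $K_{j+1}$. Younger customers do not affect older ones, so we may let station $j+1$ release customer $i$ to $\Gamma_j$ at time $i$, for every $i\ge1$.

Put $t_r\triangleq z_{j+1}(r)$, and let *batch $r$* consist of customers $t_{r-1}+1,\dots,t_r$. By (5.1) and (5.3), it has $z_j(r)$ members, and

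$$
t_{r+1}-t_r=z_j(r+1)=T_j(z_j(r))\ge z_j(r)+1.\tag{5.4}
$$

We claim that for each $r$ there is a time $u_r$ with

$$
2a_j-O(a_{j-1})\le u_r-t_r=O(a_j),\tag{5.5}
$$

such that all earlier batches have left by $u_r$, and batch $r$ moves through $K_j$ exactly as if placed at its start at time $u_r$.

Batch $0$ is a single customer, and $u_0=1+(j+1)a_j$. Suppose the claim holds for batch $r$. By (a) and (5.4), that batch leaves at time

$$
X=t_{r+1}+(u_r-t_r)+O(a_{j-1}).
$$

Station $j$ serves it during $[u_r,u_r+z_j(r)]$. For small $a$, the time $t_r+1$ at which customer $t_r+1$ starts $\Gamma_j$ lies in the interior of this interval. By (c), that customer finishes $\Gamma_j$ at a time $u_{r+1}\ge X$. It is the oldest customer from $X$ on, so $u_{r+1}\le X+(j+1)a_j$. This proves (5.5) for $r+1$.

It remains to check that the rest of batch $r+1$ passes through $\Gamma_j$ in time. By (5.4), station $j$ finishes with batch $r$ by time $t_{r+1}-1+O(a_j)$. All members of batch $r+1$ except the last are released by time $t_{r+1}-1$. They therefore complete the first step of $\Gamma_j$ by $t_{r+1}-1+O(a_j)$. The last member is released at $t_{r+1}$ and completes that step at $t_{r+1}+a_j$. By (5.5), this is before $u_{r+1}$.

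The other steps of $\Gamma_j$ are at stations $j-1,\dots,0$. These have no work from earlier batches after $X$, and no work from $K_j$ for the new batch before $u_{r+1}+1$. So all members finish $\Gamma_j$ by $u_{r+1}+O(a_j)$, before they are needed at station $j$, and their short steps delay nothing in $K_j$. The claim follows.

If $t_{r-1}<n\le t_r$, the claim and (5.2) show that customer $n$ leaves at time

$$
u_r+T_j(n-t_{r-1})+O(a_{j-1})=T_{j+1}(n)+O(a_j).
$$

This is (a) for $j+1$. If $n=t_r$, use $[0,n]$ at station $j+1$. At the other stations, use the intervals given by (b) for batch $r$, shifted by $u_r$. Then $b_j=u_r=e_{j+1}+O(a_j)$, and (b) holds for $j+1$. $\square$

PROPOSITION 5.2. *The route $K_k$ is a block. For every $r\ge0$, its lag satisfies*

$$
\ell(n)\ge\frac{k}{r+1}\min\{n,z_k(r)\},\qquad n\ge1.
$$

PROOF. By Lemma 5.1(a), $K_k$ is a block with clearing time $T_k$. We show by induction on $j$ that

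$$
T_j(n)\ge\frac{r+1+j}{r+1}\,n,\qquad1\le n\le z_j(r).\tag{5.6}
$$

For $j=0$ this is trivial. For $j\ge1$, write $n=z_j(s)-x$ with $0\le s\le r$ and $0\le x<z_{j-1}(s)$. We use (5.2), the induction hypothesis, and the identity $z_i(s+1)=z_i(s)(s+1+i)/(s+1)$ to get

$$
\begin{aligned}
T_j(n)&\ge z_j(s)+\frac{s+j}{s+1}\big(z_{j-1}(s)-x\big)\\
&=z_j(s+1)-\frac{s+j}{s+1}\,x\ \ge\ \frac{s+1+j}{s+1}\,n .
\end{aligned}
$$

Since $s\le r$, this proves (5.6), and hence the assertion for $n\le z_k(r)$.

The last step of $K_k$ has length one, so successive departures are at least one time unit apart. Thus $\ell$ is nondecreasing, and the assertion follows for larger $n$. $\square$

5.2. *Exponential service.*

PROPOSITION 5.3. *For every $j\ge1$, the route $L_j$ is a block. Its lag satisfies*

$$
\ell_j(n)\ge c_jn^{j/(j+1)},\qquad n\ge1,
$$

*for a constant $c_j>0$.*

PROOF. The route $L_1$ does not depend on $a$ and is a block. Suppose $L_j$ is a block, and place $n$ customers at the start of $L_{j+1}$. They reach $\widetilde L_jL_j$ at the service completion times of station $j+1$. These times do not depend on $a$. Almost surely none of them is the instant at which a batch clears, since each such instant includes an independent exponential service time at station $0$. By Lemma 4.2, $L_{j+1}$ is a block, and its clearing time is that of the batch system of $L_j$ fed by station $j+1$.

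Every $L_j$ has long steps at two distinct stations. Let $X(n)$ and $Y(n)$ be the sums of the first $n$ service times at these steps. The clearing time is at least $\max\{X(n),Y(n)\}$, so

$$
\ell_j(n)\ge\tfrac12\,\mathbb E|X(n)-Y(n)|\ge c\sqrt n,\tag{5.7}
$$

with an absolute constant $c>0$. This settles the case $j=1$.

Assume the bound for $j$, and put $\alpha=j/(j+1)$. In $L_{j+1}$, let $Z_1,Z_2,\dots$ be the sizes of the inner batches. Their sum is $n$. Let $M$ be the largest of them.

Each batch size is determined before the service times of that batch in $L_j$ are revealed, and the batches are cleared one after another. Hence, by Jensen's inequality,

$$
\ell_{j+1}(n)\ge\mathbb E\sum_i\ell_j(Z_i)\ge c_jn\,\mathbb EM^{\alpha-1}\ge c_jn\,(\mathbb EM)^{\alpha-1}.\tag{5.8}
$$

Now take $X$ and $Y$ to be the partial sums of the long service times at stations $j+1$ and $j$, respectively. Suppose a largest batch consists of customers $l+1,\dots,l+M$. It cannot be admitted before $X(l+M)$. After its admission, station $j$ must still serve customers $l+1,\dots,n$. The clearing time is therefore at least

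$$
X(l+M)+Y(n)-Y(l)\ \ge\ n+M-\max_{i\le n}|X(i)-i|-2\max_{i\le n}|Y(i)-i| .
$$

By Doob's inequality, each maximum has mean at most $2\sqrt n$. With (5.7), this gives

$$
\mathbb EM\le\ell_{j+1}(n)+6\sqrt n\le(1+6/c)\,\ell_{j+1}(n).
$$

Substituting in (5.8), we find that $\ell_{j+1}(n)^{2-\alpha}$ is at least a positive constant times $n$. Since $1/(2-\alpha)=(j+1)/(j+2)$, the induction is complete. $\square$

## 6. State space collapse for the line with equal service times.

In $\mathcal C_m$, the numbers of customers at the $3m$ steps form a Markov chain, and EDF gives preemptive priority to later steps. A line with Poisson arrivals and exponential service under this rule is positive recurrent when all traffic intensities are below one [7, 8]. We work with the stationary chain and write $\varepsilon=1-\rho$. Each station is idle with probability $\varepsilon$.

For $i<m$, call the two consecutive later steps at station $i$ its *pair*. Define the following variables.

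- $N$ is the number of customers in the network.
- $N_1$ is the number at the first step. For $2\le i\le m$, $N_i$ is the number who have not yet reached the pair of station $i-1$. For $i<m$, $N_i$ is thus also the number who have not completed their first step at station $i$.
- $w_i$ is one third of the number of steps that the customers in the network have still to complete at station $i$.
- For $i<m$, $h_i$ is the part of $w_i$ due to customers now in the pair of station $i$.

Then

$$
w_i=\tfrac13N_i+\tfrac23N_{i+1}+h_i\quad(i<m),\qquad|w_m-N_m|\le1.\tag{6.1}
$$

The last inequality holds because at most one customer is partway through the three steps at station $m$.

Bramson and Dai [5] proved process-level state space collapse for such lines. We need a stationary version, which has a short direct proof.

LEMMA 6.1. *Along any sequence $\rho\uparrow1$ for which $\varepsilon\,\mathbb EN$ is bounded, $\varepsilon h_i\to0$ in probability for every $i<m$.*

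PROOF. Call a process $X$ *negligible* if $\varepsilon\sup_{t\le R/\varepsilon}|X(t)|\to0$ in probability for every $R>0$.

Each $w_i(t)-w_i(0)$ is negligible. Indeed, it is the sum of $-\varepsilon t$, the idle time of station $i$, and a martingale with variance $O(t)$. The idle time up to $R/\varepsilon$ has mean $R$, and Doob's inequality controls the martingale.

We show by downward induction on $i$ that $h_i$ is negligible. Suppose this is known for all $h_l$ with $i<l<m$. Solving (6.1) from $m$ downward shows that $N_{i+1}(t)-N_{i+1}(0)$ is negligible. The number of customers entering the pair of station $i$ during $[0,t]$ is the number of external arrivals minus this difference. So it equals $t$ up to a negligible process.

Each such customer adds $2/3$ to $h_i$. While $h_i>0$, station $i$ serves the pair, and $h_i$ drops by $1/3$ at rate $3$. Therefore

$$
h_i(t)=h_i(0)-\frac t3+\int_0^t\mathbb I_{\{h_i(s)=0\}}\,ds+X(t),
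$$

with $X$ negligible. Considering the last time before $t$ at which $h_i$ vanishes, if there is one, we obtain

$$
h_i(t)\le\big(h_i(0)-t/3\big)^++2\sup_{s\le t}|X(s)|.\tag{6.2}
$$

The variables $\varepsilon h_i(0)$ are tight, because $h_i\le N$. Take $t=R/\varepsilon$ in (6.2), use stationarity, and let $R\to\infty$. This shows that $\varepsilon h_i(0)\to0$ in probability. A second use of (6.2) shows that $h_i$ is negligible. $\square$

## 7. Proofs of the main results.

PROOF OF THEOREM 3.1. By Proposition 5.2, the block $K_k$ satisfies (4.1) with $D=z_k(r)$ and $\eta=k/(r+1)$. Apply Proposition 4.3. $\square$

PROOF OF COROLLARY 3.2. Put $\kappa=k\rho/(1-\rho)$, so that the right side of (3.1) is $(r+1)/\kappa$.

For (i), take $r=\lfloor\kappa\rfloor-2$, which is nonnegative for large $k$. By (2.1) and (3.1),

$$
\liminf_{a\downarrow0}\overline S\ge\frac1\kappa\binom{r+k}{k}.
$$

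Stirling's formula gives the stated exponent.

For (ii), fix $\delta\in(0,1)$ and take $r=\lfloor\delta k\rfloor$. Then $\binom{r+k}{k}\ge2^r\ge D_k$ for large $k$, and $(r+1)/\kappa\to\delta(1-\rho)/\rho$. Let $\delta\downarrow0$.

For (iii), take $r=\lfloor\kappa/2\rfloor-1\ge0$. Then $(r+1)/\kappa\le1/2$. Since $k\ge2$, we have $r+k\ge\kappa/2$, and

$$
\binom{r+k}{k}\ge\Big(\frac{r+k}{k}\Big)^k\ge\Big(\frac{\kappa}{2k}\Big)^k.\qquad\square
$$

PROOF OF THEOREM 3.3. We have $n^{k/(k+1)}\ge D^{-1/(k+1)}\min\{n,D\}$. By Proposition 5.3, the block $L_k$ therefore satisfies (4.1) with $\eta=c_kD^{-1/(k+1)}$. Apply Proposition 4.3. $\square$

PROOF OF THEOREM 3.4. By Little's law, $\overline S=\mathbb EN/\rho$. We may assume that the lower limit is finite, and pass to a sequence along which it is attained. Lemma 6.1 then applies.

Define $q_m=1$ and $q_i=3(-2)^{i-m}$ for $i<m$. Put $q=\sum_iq_i$ and $U=\sum_iq_iw_i$. Note that $\sum_i|q_i|\le4$. When (6.1) is substituted in $U$, the sum telescopes:

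$$
U=(-2)^{1-m}N_1+\sum_{i<m}q_ih_i+(w_m-N_m).\tag{7.1}
$$

Let $\beta_i$ be the indicator that station $i$ is busy. The process $U$ jumps by $q$ at rate $\rho$, and by $-q_i/3$ at rate $3\beta_i$. Put $\theta=32\varepsilon$. The generator applied to the bounded function $\cos(\theta U)$ has stationary mean zero. By Taylor's formula, with $m$ fixed,

$$
\begin{aligned}
0={}&-\theta\,\mathbb E\Big[\sin(\theta U)\Big(\rho q-\sum_iq_i\beta_i\Big)\Big]\\
&-\frac{\theta^2}2\,\mathbb E\Big[\cos(\theta U)\Big(\rho q^2+\frac13\sum_iq_i^2\beta_i\Big)\Big]+O(\varepsilon^3).
\end{aligned}\tag{7.2}
$$

Since $\mathbb E(1-\beta_i)=\varepsilon$,

$$
\mathbb E\Big|\rho q-\sum_iq_i\beta_i\Big|=\mathbb E\Big|\sum_iq_i(1-\beta_i-\varepsilon)\Big|\le8\varepsilon .
$$

The factor multiplying $\cos(\theta U)$ in (7.2) differs by $O(\varepsilon)$ in $L^1$ from

$$
\sigma^2\triangleq q^2+\frac13\sum_iq_i^2\ge\frac13\Big(1+\frac94\Big)>1.
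$$

Hence

$$
\mathbb E\cos(\theta U)\le\frac{16\varepsilon}{\theta\sigma^2}+O(\varepsilon)\le\frac12+O(\varepsilon).
$$

By (7.1) and Lemma 6.1, $\theta U-\theta(-2)^{1-m}N_1\to0$ in probability. The cosine is bounded and Lipschitz, and $1-\cos x\le|x|$. Therefore

$$
\frac12-o(1)\le\mathbb E\big[1-\cos(\theta2^{1-m}N_1)\big]\le32\,\varepsilon\,2^{1-m}\,\mathbb EN_1 .
$$

This gives $\liminf\varepsilon\,\mathbb EN\ge2^{m-7}$. $\square$

## 8. Numerical values.

Table 1 evaluates (3.1) with $r=\lfloor k\rho/(2(1-\rho))\rfloor-1$. In each row, in the limit $a\downarrow0$, at least half of the customers miss the listed deadline under EDF. Each customer needs only one unit of service at each station in this limit.

TABLE 1. *Deadlines missed by at least half of the customers in $\mathcal A_k$*

| Stations | Steps | $\rho$ | Mean sojourn time under processor sharing | Deadline |
|---|---|---|---|---|
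| 5 | 28 | 0.9 | 50 | 5,985 |
| 10 | 108 | 0.9 | 100 | 1,677,106,640 |
| 31 | 990 | 0.5 | 62 | 114,955,808,528 |

The three theorems have different limitations. Theorem 3.1 holds at every load and has a route of quadratic length, but it uses constant service and steps whose length must be small, depending on $k$ and $\rho$. Theorem 3.3 allows random service, with small steps and a longer route. Theorem 3.4 has equal exponential service and a route of linear length, but it lets $\rho\uparrow1$ first. We have not determined whether exponential delay occurs at a fixed load when the route has polynomial length and all mean service times are equal.
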